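\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sg}{\{\pm1\}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
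\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Tn}{\mathsf{T}}
\newcommand{\Adv}{\mathsf{Adv}}
\newcommand{\List}{\mathsf{List}}
\newcommand{\Test}{\mathsf{Test}}
\newcommand{\Diff}{\mathrm{Diff}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\title{The Low-Degree Conjecture Fails at Degree $\Omega(n^k)$\\ and at Every Noise Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hopkins' low-degree conjecture concerns permutation-invariant distributions on $\sg^{\binom nk}$. It asserts that if such a distribution fools polynomials of degree $D$, then telling its noisy version from uniform takes time $n^{\widetilde\Omega(D)}$. Buhai, Hsieh, Jain and Kothari refuted it with $D=n^{1-O(\eps)}$ and a distinguisher running in time $n^{O(\log^{1/(k-1)}n)}$. Mao reached polynomial time with polylogarithmic $D$. Both results need the noise rate $\eps$ to be small.

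We give counter-examples with the largest possible order of degree, over the whole range of noise. For every $k\ge2$, every $\eps<1$ and every $\eta>0$, there is a permutation-invariant distribution that is exactly $\Omega(n^k)$-wise uniform and whose $\eps$-noisy version can be distinguished from uniform in time $n^{O(\log^\eta n)}$. In polynomial time, again for every $\eps<1$, we reach degree $n^{k-1+\alpha}$ for any $\alpha<(1-\eps)^2$. For rectangular tensors we obtain polynomial time, degree linear in the input size and arbitrary noise simultaneously.

The main tool is an interpolation algorithm for interleaved algebraic geometry codes. It tolerates any constant noise rate and does not need to know the order of the coordinates.
\end{abstract}

\section{Introduction}

In a detection problem, we see one sample and must decide whether it comes from a \emph{null} distribution or from a \emph{planted} one. A common way to predict whether this can be done efficiently is to ask whether low-degree polynomials can do it (see the survey \cite{KWB19}).

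\begin{definition}[Low-degree advantage]
For distributions $\cP,\cQ$ on $\sg^N$, let
\[
\Adv_{\le D}(\cP,\cQ)=\sup_f\frac{\E_\cP f-\E_\cQ f}{\sqrt{\Var_\cQ f}},
\]
where $f$ ranges over real polynomials of degree at most $D$ with $\Var_\cQ f>0$.
\end{definition}

When $\cQ$ is uniform, the advantage is zero exactly when $\cP$ is \emph{$D$-wise uniform}, meaning that any $D$ coordinates are independent uniform signs. Let $\cQ_n$ be the uniform distribution on $\sg^{\binom nk}$. We view its samples as $k$-uniform hypergraphs on the vertex set $[n]$. The noise operator $\Tn_\eps$ resamples each entry independently with probability $\eps$. Hopkins proposed that symmetry and noise suffice to turn a small advantage into computational hardness.

\begin{conjecture}[The low-degree conjecture \cite{Hop18}, in the form studied in \cite{BHJK25}]\label{conj}
Fix $k$ and $\eps>0$. If $\cP_n$ is $S_n$-invariant and $\Adv_{\le D}(\cP_n,\cQ_n)=O(1)$, then no algorithm running in time $n^{D/\mathrm{polylog}(n)}$ distinguishes $\Tn_\eps\cP_n$ from $\cQ_n$ with probability $1-o(1)$.
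\end{conjecture}

\paragraph{Known counter-examples}
Holmgren and Wein \cite{HW21} showed that the symmetry assumption cannot be dropped. Using algebraic geometry codes, they gave an $\Omega(N)$-wise uniform distribution on $N$ bits that is detectable in polynomial time after a small constant amount of noise. With symmetry and $k=1$, a vanishing advantage rules out all tests \cite{HKK26}.

For $k\ge2$, Buhai, Hsieh, Jain and Kothari \cite{BHJK25} disproved Conjecture~\ref{conj}. Their distribution is $n^{1-O(\eps)}$-wise uniform, and their distinguisher list-decodes a Reed--Solomon code in quasi-polynomial time. Mao \cite{Mao26} then disproved the polynomial-time form of the conjecture. For each constant $C$, his distribution is $\Omega(\log^Cn)$-wise uniform, and a linear-time rank test detects it when $\eps$ is small enough in terms of $C$.

\paragraph{Can more degree or more noise save the conjecture?}
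These results leave two natural repairs open. The known symmetric examples fool degrees far below the input size $\binom nk$, so one could ask for a much larger degree. They also tolerate only weak noise, so one could ask that, say, $99\%$ of the entries be resampled. We show that the conjecture stays false when both demands are made together and each is pushed to its limit.

\subsection{Our Results}

\begin{theorem}[Optimal degree at every noise rate]\label{thm:A}
Fix $k\ge2$, $\eps\in[0,1)$ and $\eta>0$. There is a constant $c>0$ and, for all large $n$, an $S_n$-invariant distribution $\cP_n$ on $\sg^{\binom nk}$ such that:
\begin{itemize}
\item \textbf{Indistinguishability:} $\Adv_{\le D}(\cP_n,\cQ_n)=0$ for $D=cn^k$.
\item \textbf{Distinguisher:} a randomized algorithm running in time $n^{O(\log^\eta n)}$ distinguishes $\Tn_\eps\cP_n$ from $\cQ_n$ with probability $1-o(1)$.
\end{itemize}
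\end{theorem}

This improves the degree, the noise rate and the running time in the main theorem of \cite{BHJK25}. The degree is optimal up to the constant $c$, because $D=\binom nk$ forces $\cP_n=\cQ_n$. The range of $\eps$ is also optimal, because $\Tn_1\cP_n=\cQ_n$. A smaller loss in the degree than a factor of $n$ buys polynomial time.

\begin{theorem}[Polynomial time at every noise rate]\label{thm:B}
Fix $k\ge2$, $\eps\in[0,1)$ and $0<\alpha<(1-\eps)^2$. The conclusion of Theorem~\ref{thm:A} holds with $D=n^{k-1+\alpha}$ and running time $\mathrm{poly}(n)$.
\end{theorem}

\begin{center}
\begin{tabular}{llll}
\hline
 & Degree & Time & Noise rate\\
\hline
\cite{BHJK25} & $n^{1-O(\eps)}$ & $n^{O(\log^{1/(k-1)}n)}$ & small\\
\cite{Mao26} & $\log^Cn$ & linear & small\\
Theorem~\ref{thm:A} & $\Omega(n^k)$ & $n^{O(\log^\eta n)}$, any $\eta>0$ & any $\eps<1$\\
Theorem~\ref{thm:B} & $n^{k-1+\alpha}$, any $\alpha<(1-\eps)^2$ & $\mathrm{poly}(n)$ & any $\eps<1$\\
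\hline
\end{tabular}
\end{center}

\paragraph{Rectangular inputs}
The paper \cite{BHJK25} also treats rectangular $3$-tensors whose modes are permuted separately. There it obtains degree $n^{1-O(\eps)}$ in polynomial time, for small $\eps$. In that setting we need no trade-off.

\begin{theorem}\label{thm:C}
Fix $\eps\in[0,1)$. For some $a=\Theta(\sqrt{\log n})$ there is an $(S_a\times S_a\times S_n)$-invariant distribution on $\sg^{a\times a\times n}$ that is $\Omega(a^2n)$-wise uniform, and whose $\eps$-noisy version can be distinguished from uniform with probability $1-o(1)$ in randomized polynomial time.
\end{theorem}

In particular, Theorem~\ref{thm:C} extends the non-symmetric counter-example of \cite{HW21} from small random noise to all noise rates.

\begin{remark}[Gaussian null]
All three theorems transfer to a Gaussian null by the reduction in \cite{BHJK25}. Multiply each entry by the absolute value of an independent standard Gaussian. Any $D$ entries are then independent Gaussians. Applying Ornstein--Uhlenbeck noise of correlation $\varrho>0$ and taking signs gives the Boolean problem with $1-\eps=\frac2\pi\arcsin\varrho>0$.
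\end{remark}

\paragraph{Interpolation at high noise}
Stack $s$ codewords of an algebraic geometry code over a constant-size field $\F_q$ as the rows of a matrix. Under heavy noise, a received column narrows the true column down only to $q^{(1-\delta)s}$ candidates, for a small constant $\delta$. Ordinary multivariate interpolation \cite{CS03,PV05} handles such lists when the degree of the code is below about a $q^{-(1-\delta)}$ fraction of its length. But the Riemann--Roch theorem guarantees independence only when the degree exceeds twice the genus, and the genus is at least about a $q^{-1/2}$ fraction of the length. Almost a factor of $\sqrt q$ is missing.

We recover this factor with the \emph{hidden derivatives} method of Brakensiek, Chen, Putterman, Zhang and Zheng \cite{BCPZZ26}, developed for Reed--Solomon codes over prime fields (see also \cite{Jer26,HKS26}). The backward Taylor substitution and the count of monomials by weight in Section~\ref{sec:codes} come from their work. We observe that an optimal tower of curves can afford $\Theta(\sqrt q)$ derivatives, which is the gain we need.

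Taking tensor powers then leaves so much slack that the interpolating polynomial can have \emph{constant} coefficients. The algorithm therefore needs only the set of columns, and not their order. We do not solve the resulting differential equation. Instead we reduce it at a place of large degree, in the spirit of \cite{PV05,GP08}, and recover a short \emph{tag} attached to each row.

\paragraph{Hiding the matrix in a hypergraph}
The algorithm must still locate about $\log n$ rows. As in \cite{BHJK25}, it guesses some \emph{anchor} vertices. We store the codewords in signed subgraph counts rather than in single entries, so that $t$ anchors give access to $\binom tj$ rows for any constant $j$. This multiplies the correlation by about $(1-\eps)^j$, which is harmless because the code tolerates any constant noise rate.

For Theorem~\ref{thm:B} we avoid guessing. As in \cite{Mao26}, many different sets of $O(\log n)$ anchors work. We place a codeword at each vertex of unusually large degree, and the algorithm samples such vertices. Using high-degree vertices as landmarks goes back to \cite{BES80}.

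\subsection{Discussion}

\paragraph{What remains open}
The strongest possible counter-example would combine $S_n$-invariance, degree $\Omega(n^k)$ and polynomial time. We do not prove this. The super-polynomial cost in Theorem~\ref{thm:A} comes from searching over the anchors. The loss of degree in Theorem~\ref{thm:B} comes from sharing the hypergraph among all vertices that the algorithm might sample.

\paragraph{Constants and uniformity}
The constant $c$ is very small and the exponents in the running times are very large. We have not optimized them. The distinguishers use no advice and never compute with the curve. We make no claim that $\cP_n$ can be sampled efficiently.

\section{Interpolation from Unordered Noisy Columns}\label{sec:codes}

This section proves the coding theorem behind all our results.

\begin{theorem}\label{thm:codes}
For every $\beta\in(0,1)$ there are an integer $r$, a constant $c_0>0$, a finite set $\Xi$ of \emph{tags} with $|\Xi|\ge2^{16}$, and a deterministic algorithm $\List$ as follows. Write $\Sigma=\sg^r$, and let $\ell$ be sufficiently large.
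\begin{itemize}
\item \textbf{Short output:} given a set $\cY\subseteq\Sigma^\ell$ with $|\cY|\le2^\ell$, the algorithm runs in time $2^{O(\ell)}$ and outputs a set $\List(\cY)\subseteq\Xi^\ell$ of size at most $|\Xi|^{\ell/4}$.
\end{itemize}
Moreover, for every large $M_0$ there are $M\in[c_0M_0,M_0]$ and nonempty codes $C_\zeta\subseteq\Sigma^M$, indexed by $\zeta\in\Xi$, with these properties.
\begin{itemize}
\item \textbf{Independence:} any $c_0M$ symbols of a uniform element of $C_\zeta$ are independent and uniform.
\item \textbf{Recovery:} let $\omega\in\Xi^\ell$, and let $\gamma_i\in C_{\omega_i}$ for $i\in[\ell]$. Suppose that some $y(1),\dots,y(M)\in\cY$ satisfy
\begin{equation}\label{eq:corr}
\sum_{p=1}^M\langle\gamma_i(p),y_i(p)\rangle\ge\beta rM\qquad\text{for every }i\in[\ell].
\end{equation}
Then $\omega\in\List(\cY)$.
\end{itemize}
\end{theorem}

\subsection{Preliminaries on Function Fields}

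We follow the conventions of \cite{Sti09}. For a place $R$, we write $v_R$ for its valuation, $\cO_R$ for its valuation ring and $\mathfrak m_R$ for the maximal ideal. The Riemann--Roch space of a divisor $G$ is $\cL(G)$.

\begin{fact}[The Garcia--Stichtenoth tower \cite{GS96}]\label{fact:GS}
Let $b\ge 2$ be a power of two, let $q=b^2$, and let $\Gamma\ge b$ be a power of $b$. There is a function field $F$ with full constant field $\F_q$ and genus $\mathfrak g\le\Gamma$, and an element $x\in F$, with the following properties. The extension $F/\F_q(x)$ is separable of degree $\Gamma/b$. The function $x$ has a single pole $P_\infty$, which is rational. There are $M=(b-1)\Gamma$ further rational places $P_1,\dots,P_M$ that are unramified over $\F_q(x)$.
\end{fact}

\begin{fact}[{\cite[Chapters 1, 3, 4 and Corollary 5.2.10]{Sti09}}]\label{fact:std}
Let $\Diff=\sum_Rd_RR$ be the different of $F/\F_q(x)$.
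\begin{enumerate}
\item $\deg\Diff=2\mathfrak g-2+2[F:\F_q(x)]$, and $d_R=0$ exactly at the unramified places. If $x$ is regular at $R$ and $\pi$ is a uniformizer there, then $v_R(dx/d\pi)=d_R$.
\item Let $G'=\sum_Ra_RR\ge0$ have support disjoint from that of $G$, and let $\deg(G-G')\ge2\mathfrak g-1$. Then $\cL(G)\to\prod_R\cO_R/\mathfrak m_R^{a_R}$ is onto.
\item There are at least $\big(q^\lambda-(2+7\mathfrak g)q^{\lambda/2}\big)/\lambda$ places of degree $\lambda$.
\end{enumerate}
\end{fact}

By separability and Hensel's lemma, there is a unique $\F_q$-algebra homomorphism $\tau:F\to F[[T]]$ with $\tau(x)=x+T$ and $\tau(f)\equiv f\pmod T$. The \emph{Hasse derivatives} of $f$ are defined by $\tau(f)=\sum_jf^{[j]}T^j$. The following standard estimate shows that each derivative adds only $O(\Gamma)$ poles.

\begin{lemma}\label{lem:poles}
If $f\in\cL(aP_\infty)$, then $f^{[j]}\in\cL\big((a+j)P_\infty+2j\,\Diff\big)$.
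\end{lemma}

\begin{proof}
Fix a place $R$ with residue field $\kappa$, and embed $F$ in its completion $\kappa((\pi))$. If $R\ne P_\infty$, put $x'=x$ and $T'=T$. Otherwise put $x'=1/x$ and $T'=-x'^2T/(1+x'T)$. In both cases $\tau(x')=x'+T'$ and $T'\in T\cO_R[[T]]$. Also $x'=\varphi(\pi)$ for a power series $\varphi$ with $v_R(\varphi')=d_R$.

Let $\partial_i$ be the usual $i$th Hasse derivative in $\pi$. We solve $\sum_{i\ge1}(\partial_i\varphi)h^i=T'$ for a series $h$ in $T$ with no constant term. With $h=\varphi'\tilde h$ and $\tilde T=T'/\varphi'^2$, the equation becomes
\[
\tilde h+\sum_{i\ge2}(\partial_i\varphi)\,\varphi'^{\,i-2}\,\tilde h^i=\tilde T.
\]
Its coefficients lie in $\kappa[[\pi]]$, so series inversion gives $\tilde h\in\tilde T\,\kappa[[\pi]][[\tilde T]]$. Hence the coefficient of $T^j$ in $h^i$ has valuation at least $-2jd_R$, and it is zero for $i>j$.

The map $f\mapsto\sum_i(\partial_if)h^i$ is a homomorphism that sends $x'$ to $x'+T'$ and is the identity modulo $T$. By the uniqueness in Hensel's lemma, it equals $\tau$. Finally, $v_R(\partial_if)\ge v_R(f)-i$ always, and $v_R(\partial_if)\ge0$ if $f$ is regular at $R$. The lemma follows.
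\end{proof}

At $P=P_p$, the function $\pi=x-x(P)$ is a uniformizer and $f^{[j]}=\partial_jf$. For $f$ regular at $P$ we have $f(P)=\sum_j(-\pi)^jf^{[j]}$, as one checks on powers of $\pi$. In characteristic two this gives, for every $m$,
\begin{equation}\label{eq:taylor}
f\equiv f(P)+\sum_{j=1}^{m-1}\pi^jf^{[j]}\pmod{\pi^m}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:codes}}

\paragraph{Parameters}
Let $\delta=\beta^2/16$. For an even integer $r$, set
\[
q=2^r,\qquad b=\sqrt q,\qquad m=\lfloor\delta^2b/100\rfloor,\qquad\theta=15/m^2.
\]
Since $\theta=O_\delta(1/q)$, we can fix $r$ so large that
\begin{equation}\label{eq:params}
m\ge4,\qquad\delta r\ge8,\qquad2\,\theta^{1-\delta/2}q^{1-\delta}\le\tfrac12.
\end{equation}
Identify $\F_q$ with $\Sigma$ by any bijection. Let $c_0=1/b$ and $\Delta=m^{2m}$. Let $\Xi=\F_{q^{\lambda_0}}$, with $\lambda_0$ chosen so that $|\Xi|\ge(2\Delta)^{16}$.

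Given $M_0$, apply Fact~\ref{fact:GS} with the largest $\Gamma$ for which $M\le M_0$. Then $M\ge c_0M_0$. Put
\[
G=4\Gamma P_\infty,\qquad E=G+P_\infty+2\,\Diff.
\]
We have $\deg\Diff\le3\Gamma-2$, so $\deg E\le10\Gamma$. By Lemma~\ref{lem:poles}, every $f\in\cL(G)$ satisfies
\begin{equation}\label{eq:poles}
f\in\cL(E),\qquad f^{[j]}\in\cL(jE)\quad(j\ge1).
\end{equation}
Let $\lambda=O(\log\Gamma)$ be the least multiple of $\lambda_0$ with $q^\lambda\ge\Gamma^4$. For large $\Gamma$, Fact~\ref{fact:std}(3) gives a place $P_*$ of degree $\lambda$ outside the support of $E$. We view $\Xi$ as a subfield of its residue field $\F_{q^\lambda}$.

\begin{definition}[The codes]
For $\zeta\in\Xi$, let $C_\zeta$ consist of the words $(f(P_1),\dots,f(P_M))$, where $f\in\cL(G)$ satisfies
\[
f^{[j]}(P_*)=\zeta^{m^{2j}}\qquad(0\le j<m).
\]
\end{definition}

\begin{lemma}\label{lem:indep}
Each $C_\zeta$ is nonempty, and any $\Gamma\ge c_0M$ symbols of a uniform codeword are independent and uniform.
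\end{lemma}

\begin{proof}
Consider the homomorphism $\cO_{P_*}\to\F_{q^\lambda}[[T]]$ given by $f\mapsto\sum_jf^{[j]}(P_*)T^j$. Let $\chi$ be the minimal polynomial of $x(P_*)$ over $\F_q$. Since $P_*$ is unramified, $\chi(x)$ is a uniformizer. Its image $\chi(x(P_*)+T)$ has order exactly one, because $\chi$ is separable. So the induced map $\cO_{P_*}/\mathfrak m_{P_*}^m\to\F_{q^\lambda}[T]/(T^m)$ is injective, and it is bijective by counting.

For large $\Gamma$ we have $\deg G-m\lambda-\Gamma\ge2\mathfrak g$. By Fact~\ref{fact:std}(2), the linear map sending $f\in\cL(G)$ to $(f^{[j]}(P_*))_{j<m}$ together with its values at any $\Gamma$ of the places $P_p$ is onto. This proves the lemma.
\end{proof}

\paragraph{The interpolation space}
Take variables $Y_0,\dots,Y_{m-1}$, which stand for $f^{[0]},\dots,f^{[m-1]}$, and give $Y_j$ weight $j$. Let $\nu(h)$ count the monomials in $Y_1,\dots,Y_{m-1}$ of weight at most $h$. Then $\nu(0)=1$, and
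\[
\nu(m^2)\le e^m\prod_{j\ge1}\frac1{1-e^{-j/m}}
=\exp\Big(m+\sum_{i\ge1}\frac1{i(e^{i/m}-1)}\Big)
\le e^{(1+\pi^2/6)m}\le15^m.
\]
So some $h\in\{0,m,\dots,m^2-m\}$ has $\nu(h+m)\le15\,\nu(h)$. Fix this $h$. Let $\cV$ be the $\F_q$-span of the monomials in $Y_0,\dots,Y_{m-1}$ that have weight at most $h$ and $Y_0$-degree less than $m^2$. Then $\dim\cV=m^2\nu(h)$, and every exponent that occurs in $\cV$ is less than $m^2$.

For $y\in\F_q$, call an element of $\cV[T]$ \emph{$y$-vanishing} if it becomes divisible by $T^m$ under the substitution
\[
Y_0\mapsto y+\sum_{j=1}^{m-1}T^jY_j.
\]

\begin{lemma}\label{lem:basis}
For each $y\in\F_q$, the $\F_q[T]$-module $\cV[T]$ has a basis in which all but at most a $\theta$ fraction of the elements are $y$-vanishing.
\end{lemma}

\begin{proof}
Apply the substitution to each monomial of $\cV$ and delete the terms divisible by $T^m$. Extend this map $\F_q[T]$-linearly to $\cV[T]$. Every element of its kernel is $y$-vanishing.

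A term that acquires the factor $T^a$ gains exactly $a$ in weight. So the image lies in the free module on the monomials in $Y_1,\dots,Y_{m-1}$ of weight at most $h+m$. As $\F_q[T]$ is a principal ideal domain, the image is free, of rank at most $\nu(h+m)\le\theta\dim\cV$. The kernel is therefore a direct summand of at most that corank. Extend a basis of the kernel to a basis of $\cV[T]$.
\end{proof}

We view $\cV^{\otimes s}$ as a space of polynomials in the variables $Y_{i,j}$, for $i\in[s]$ and $0\le j<m$. For $Q\in\cV^{\otimes s}$, let $Q[f_1,\dots,f_s]\in F$ be its value at $Y_{i,j}=f_i^{[j]}$.

\begin{lemma}[Interpolation]\label{lem:interp}
Let $s$ be large, and let $\Lambda\subseteq\F_q^s$ satisfy $|\Lambda|\le q^{(1-\delta)s}$. From $\Lambda$ alone, one can compute in time $2^{O(s)}$ a nonzero $Q\in\cV^{\otimes s}$ with the following property. If $f_1,\dots,f_s\in\cL(G)$ and $(f_i(P_p))_{i\in[s]}\in\Lambda$ for at least $\delta M$ indices $p$, then $Q[f_1,\dots,f_s]=0$.
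\end{lemma}

\begin{proof}
For $y\in\Lambda$, the products of the bases that Lemma~\ref{lem:basis} gives for $y_1,\dots,y_s$ form a basis of $\cV^{\otimes s}[T]$. Call a product \emph{bad} if its $i$th factor is $y_i$-vanishing for fewer than $\delta s/2$ indices $i$. At most a $2^s\theta^{(1-\delta/2)s}$ fraction of the products are bad.

For each $y\in\Lambda$, expand $Q$ in this basis and require the coefficient of each bad product to be divisible by $T^{ms}$. These are homogeneous $\F_q$-linear conditions on $Q$. By \eqref{eq:params}, their number is at most
\[
q^{(1-\delta)s}\cdot ms\cdot2^s\theta^{(1-\delta/2)s}(\dim\cV)^s
\le ms\,2^{-s}(\dim\cV)^s<(\dim\cV)^s.
\]
The changes of basis are tensor products of fixed matrices. So Gaussian elimination finds a nonzero solution $Q$ in time $2^{O(s)}$.

Suppose that $y=(f_i(P))_i\in\Lambda$ for some $P=P_p$. In the expansion of $Q$ for this $y$, substitute $T=\pi=x-x(P)$ and $Y_{i,j}=f_i^{[j]}\in\cO_P$. By \eqref{eq:taylor}, every vanishing factor becomes divisible by $\pi^m$. Every bad product has a coefficient divisible by $\pi^{ms}$. Thus $Q[f_1,\dots,f_s]$ vanishes at $P$ to order at least $\delta ms/2$.

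In total, it has at least $\delta^2msM/2\ge\delta^2msb\Gamma/4$ zeros outside the support of $E$. By \eqref{eq:poles} it lies in $\cL(2m^2sE)$, and
\[
\deg(2m^2sE)\le20m^2s\Gamma\le\delta^2msb\Gamma/5.
\]
So it is the zero function.
\end{proof}

\paragraph{The algorithm}
Let $s=\lceil\ell/8\rceil$. On input $\cY$, the algorithm $\List$ proceeds as follows.
\begin{enumerate}
\item For each $I\subseteq[\ell]$ of size $s$, form the set
\[
\Lambda_I=\Big\{z\in\Sigma^I:\ \sum_{i\in I}\langle z_i,y_i\rangle\ge\beta rs/2\text{ for some }y\in\cY\Big\}.
\]
\item Apply Lemma~\ref{lem:interp} to $\Lambda_I$ to get $Q_I$. Substitute $Y_{i,j}=Z_i^{m^{2j}}$ to get a polynomial $R_I$ in the variables $(Z_i)_{i\in I}$.
\item Output all $\omega\in\Xi^\ell$ at which every $R_I$ vanishes.
\end{enumerate}
Lemma~\ref{lem:interp} applies because Hoeffding's inequality and \eqref{eq:params} give
\[
|\Lambda_I|\le2^{8s}q^se^{-\beta^2rs/8}\le q^{\delta s}q^{(1-2\delta)s}=q^{(1-\delta)s}.
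\]
The running time is $2^{O(\ell)}$.

\paragraph{The output is short}
By uniqueness of base-$m^2$ expansions, each $R_I$ is nonzero and has individual degrees less than $\Delta$. We use the footprint bound (see \cite{GH00}). Every function $\List(\cY)\to\Xi$ is given by a polynomial. Fix a monomial order, and reduce this polynomial modulo all the $R_I$ and all the $Z_i^{|\Xi|}-Z_i$.

A monomial with $s$ exponents that are at least $\Delta$ is divisible by the leading monomial of some $R_I$. So each remaining monomial has all exponents below $|\Xi|$, and fewer than $s$ exponents that are at least $\Delta$. These monomials span the functions on $\List(\cY)$. For large $\ell$, it follows that
\[
|\List(\cY)|\le\binom\ell s|\Xi|^s\Delta^\ell\le(2\Delta)^\ell|\Xi|^s\le|\Xi|^{\ell/16+s}\le|\Xi|^{\ell/4}.
\]

\paragraph{The output contains the tags}
Assume \eqref{eq:corr}, and let $f_i\in\cL(G)$ be the function that defines $\gamma_i\in C_{\omega_i}$. Fix $I$. The quantity $\frac1{rs}\sum_{i\in I}\langle\gamma_i(p),y_i(p)\rangle$ is at most $1$, and its average over $p$ is at least $\beta$. So it is at least $\beta/2$ for at least $\beta M/2\ge\delta M$ indices $p$. For those $p$ we have $(f_i(P_p))_{i\in I}\in\Lambda_I$.

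Lemma~\ref{lem:interp} now gives $Q_I[(f_i)_{i\in I}]=0$. Evaluating this identity at $P_*$ gives $R_I(\omega)=0$. Hence $\omega\in\List(\cY)$. Together with Lemma~\ref{lem:indep}, this proves Theorem~\ref{thm:codes}. \qed

\section{Hiding a Payload in Signed Subgraph Counts}\label{sec:embed}

Fix $k\ge2$, an integer $j\ge1$ and a correlation $\rho\in(0,1]$. Let $N=\binom nk$. Fix a rational number $0<\beta_0\le\rho^{j+2}/200$, and put $\beta=\beta_0^2/24$. We first define the statistics that the distinguisher reads.

\begin{definition}[Readout]\label{def:readout}
A quadruple $(Z,S,u,v)$ is \emph{admissible} if $Z$, $S$, $u$ and $\{v\}$ are disjoint subsets of $[n]$ of sizes $k-2$, $j$, $k-1$ and $1$. For $X\in\sg^{\binom nk}$, let
\[
\Phi_X(Z,S,u,v)=\frac1{\sqrt n}\sum_{w\notin Z\cup S\cup u\cup\{v\}}X_{u\cup\{w\}}\prod_{a\in S\cup\{v\}}X_{Z\cup\{a,w\}}.
\]
The \emph{readout} of $X$ is a family of random signs $\phi_X(Z,S,u,v)$, one for each admissible quadruple. Given $X$, they are independent and have means $\sin\big(\beta_0\Phi_X(Z,S,u,v)/6\big)$.
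\end{definition}

For graphs, $\Phi_X$ is a signed count of stars with leaf set $S\cup u\cup\{v\}$. The readout can be sampled in polynomial time, up to an exponentially small rounding error that we ignore.

Let $L$ be an integer with $n^{\Omega(1)}\le L=o(n)$. Partition $[n]$ into sets $Z,U,W,V,A$ with
\[
|Z|=k-2,\qquad|U|=|W|=\lceil n/4\rceil,\qquad|V|=L.
\]
Thus $|A|=(\frac12-o(1))n$. Let $\cU=\binom U{k-1}$. The \emph{carrier} entries are those indexed by $u\cup\{w\}$ with $u\in\cU$ and $w\in W$. All other entries form the \emph{background}. A \emph{slot} is a pair $(u,v)\in\cU\times V$. We order the slots lexicographically, comparing $u$ first.

\begin{definition}[Embedding]\label{def:embed}
The hypergraph $X$ is sampled as follows.
\begin{enumerate}
\item Sample the background uniformly. As a function of it, choose a family $\cF\subseteq\binom Aj$ of \emph{rows} with $|\cF|\le n/L$.
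\item Sample a \emph{payload} of signs $c_{S,u,v}$, one for each row $S$ and slot $(u,v)$. Write $c_u\in\sg^{\cF\times V}$ for the part with a given $u$.
\item Let $H$ be the $(\cF\times V)\times W$ matrix whose rows are the vectors
\[
h_{S,v}(w)=\prod_{a\in S\cup\{v\}}X_{Z\cup\{a,w\}}.
\]
Let $\Pi$ project onto the eigenspaces of $H^\top H$ with eigenvalue at most $25n$. Put $B=H\Pi/(5\sqrt n)$, so that $\|B\|\le1$.
\item For each $u\in\cU$, obtain $g_u$ by multiplying the coordinates of $c_u$ by the absolute values of independent standard Gaussians. With a fresh standard Gaussian vector $g'_u\in\R^W$, put
\[
z_u=B^\top g_u+(I-B^\top B)^{1/2}g'_u.
\]
\item Sample the carrier entries independently, giving $X_{u\cup\{w\}}$ mean $\sin z_u(w)$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:embed}
Let $K$ be even, with $2n\le K\le N$. Suppose that the payload is $K$-wise uniform conditionally on the background.
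\begin{itemize}
\item \textbf{Indistinguishability:} the law of $X$ is within total variation distance $e^{-K}$ of a $D$-wise uniform distribution, where
\[
D=\Big\lfloor\frac{K}{100\ln(eN/K)}\Big\rfloor.
\]
\item \textbf{Readability after noise:} let $X'$ be obtained by applying $\Tn_{1-\rho}$ to $X$. Let $\cI$ be a fixed initial segment of the slots, of size $\Omega(Ln^{k-1})$. With probability $1-o(1)$,
\[
\sum_{(u,v)\in\cI}c_{S,u,v}\,\phi_{X'}(Z,S,u,v)\ge\beta|\cI|\qquad\text{for every }S\in\cF.
\]
\end{itemize}
\end{theorem}

\subsection{Low-Degree Indistinguishability}

For a set $\cE$ of entries, let $X^\cE$ denote their product.

\begin{lemma}\label{lem:bias}
For every nonempty $\cE$, we have $|\E X^\cE|\le2(e|\cE|/K)^{K/2}$.
\end{lemma}

\begin{proof}
If $\cE$ lies in the background, the expectation is zero. Otherwise, condition on the background. It is then enough to treat the case where $\cE$ consists of $d\ge1$ carrier entries.

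Any $K$ coordinates of $(g_u)_u$ are independent standard Gaussians. If all of them were, then $z=(z_u)_u$ would be a standard Gaussian vector. So $z$ has the moments of a standard Gaussian vector $z^*$ up to degree $K$.

For $\sigma\in\sg^\cE$, expand the exponential to degree $K-1$. Taylor's theorem gives
\[
\big|\E e^{\mathrm i\langle\sigma,z\rangle}-\E e^{\mathrm i\langle\sigma,z^*\rangle}\big|
\le\frac{2\,\E\langle\sigma,z^*\rangle^K}{K!}
=\frac{2(d/2)^{K/2}}{(K/2)!}\le2\Big(\frac{ed}K\Big)^{K/2}.
\]
Now $\E[X^\cE\mid z]$ is a product of $d$ sines. It is a combination of these $2^d$ exponentials, with coefficients of modulus $2^{-d}$. Its expectation under $z^*$ is zero, so the bound follows.
\end{proof}

Let $\mu$ be the law of $X$. Put $\hat\mu(\cE)=\E X^\cE$ and $\sigma_D=\sum_{1\le|\cE|\le D}|\hat\mu(\cE)|$. With $y=\ln(eN/K)\ge1$, the number of terms in this sum is at most
\[
(eN/D)^D\le\exp\Big(\frac K{100y}\big(y+\ln(100y)\big)\Big)\le e^{0.06K}.
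\]
Each term is at most $2(e/100)^{K/2}$, so $\sigma_D\le e^{-K}$.

We remove these biases as in \cite{AGM03}. When $\hat\mu(\cE)\neq0$, let $\mu_\cE$ be uniform on the set $\{X:X^\cE=-\sgn\hat\mu(\cE)\}$. Its only nonzero nontrivial Fourier coefficient is at $\cE$. Therefore
\[
\frac1{1+\sigma_D}\Big(\mu+\sum_{1\le|\cE|\le D}|\hat\mu(\cE)|\,\mu_\cE\Big)
\]
is $D$-wise uniform, and it is within distance $\sigma_D$ of $\mu$. This proves the first part of Theorem~\ref{thm:embed}.

\subsection{Reading the Payload after Noise}

\begin{lemma}\label{lem:conc}
Let $\chi_{v,w}$ be monomials of degree at most $d=O(1)$ in independent uniform signs. Here $v$ takes at most $L$ values, and for each $v$ the index $w$ takes at most $n$ values. Suppose that the products $\chi_{v,w}\chi_{v,w'}$, over all $v$ and all unordered pairs $w\ne w'$, are distinct nonconstant characters. Then, with probability $1-n^{-\omega(1)}$,
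\[
\sum_v\Big(\sum_w\chi_{v,w}\Big)^2\le2Ln.
\]
\end{lemma}

\begin{proof}
The sum has degree at most $2d$, mean at most $Ln$ and variance at most $2Ln^2$. By hypercontractivity \cite[Theorem 9.21]{OD14}, its $p$th absolute central moment is at most $(p-1)^{dp}(2Ln^2)^{p/2}$ for $p\ge2$. So the failure probability is $O_p(L^{-p/2})$ for every fixed $p$, and $L\ge n^{\Omega(1)}$.
\end{proof}

Define $h'_{S,v}$ from $X'$ in the same way as $h_{S,v}$ is defined from $X$. Write $X'_u=(X'_{u\cup\{w\}})_{w\in W}$. Separating the terms with $w\in W$ from the others gives
\[
\Phi_{X'}(Z,S,u,v)=n^{-1/2}\langle X'_u,h'_{S,v}\rangle+\Psi_{S,u,v},
\]
where $\Psi_{S,u,v}$ depends only on the background of $X'$. Let $B_{S,v}$ be the row of $B$ indexed by $(S,v)$.

\begin{lemma}\label{lem:good}
With probability $1-o(1)$, the backgrounds of $X$ and $X'$ satisfy the following for all $S\in\cF$.
\begin{enumerate}
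\item $\sum_{v\in V}\Psi_{S,u,v}^2\le2L$ for all $u\in\cU$.
\item $\langle B_{S,v},h'_{S,v}\rangle\ge\rho^{j+1}\sqrt n/80$ for all $v\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each background is uniformly distributed. For (1), fix $S\in\binom Aj$ and $u$, and let $\chi_{v,w}$ be the term of $\sqrt n\,\Psi_{S,u,v}$ indexed by $w$. Exactly two entries in $\chi_{v,w}\chi_{v,w'}$ avoid $S\cup u$, namely $Z\cup\{v,w\}$ and $Z\cup\{v,w'\}$. They determine $v$ and $\{w,w'\}$. So Lemma~\ref{lem:conc} applies, and we take a union bound over the $n^{O(1)}$ pairs $(S,u)$.

For (2), fix $S,S'\in\binom Aj$ and $v\in V$. As $v'$ varies with $(S',v')\ne(S,v)$, the sets $(S\cup\{v\})\triangle(S'\cup\{v'\})$ are distinct and nonempty. By Lemma~\ref{lem:conc} and a union bound, with probability $1-o(1)$ we have
\[
\sum_{v':\,(S',v')\ne(S,v)}\langle h_{S,v},h_{S',v'}\rangle^2\le2Ln\qquad\text{for all }S,S',v.
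\]
Sum over $S'\in\cF$. Every row $h$ of $H$ then satisfies $\|Hh\|^2\le n^2+2Ln|\cF|\le3n^2$, and so
\[
\langle h,\Pi h\rangle\ge\|h\|^2-\frac{\|Hh\|^2}{25n}\ge\frac n4-\frac{3n}{25}\ge\frac n8.
\]
Hence $\langle B_{S,v},h_{S,v}\rangle\ge\sqrt n/40$.

Given the background of $X$, the coordinates of $h'_{S,v}$ are independent and $\E h'_{S,v}=\rho^{j+1}h_{S,v}$. Also $\|B_{S,v}\|\le1$. By Hoeffding's inequality, (2) fails for a given pair $(S,v)$ with probability $e^{-\Omega(n)}$.
\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:embed}]
Condition on two backgrounds that satisfy Lemma~\ref{lem:good}. Each $c_u$ has at most $n\le K/2$ coordinates, so the vectors $c_u$ are uniform and pairwise independent. In particular, each $g_u$ and each $z_u$ is a standard Gaussian vector, and each $X'_u$ is uniform.

If $g$ and $z$ are jointly Gaussian with unit variances, zero means and correlation $t$, then
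\[
\E[\sgn(g)\sin z]=e^{-(1-t^2)/2}\,\E\sin(t|g|)=:\psi(t).
\]
From $|\sin y-y|\le y^2$ we get $|\psi(t)-\sqrt{2/(\pi e)}\,t|\le2t^2$. Fix $S,u,v$, and write $c,\Phi,\phi$ for the corresponding payload sign, statistic and readout of $X'$. Since $\E c=0$, the term $\Psi_{S,u,v}$ does not contribute to $\E[c\,\Phi]$. For large $n$,
\[
\E[c\,\Phi]=\frac\rho{\sqrt n}\sum_{w\in W}h'_{S,v}(w)\,\psi\big(B_{S,v}(w)\big)
\ge\rho\Big(\frac{0.48\,\rho^{j+1}}{80}-\frac2{\sqrt n}\Big)\ge\beta_0.
\]
Also $\E\Phi^2\le1+\Psi_{S,u,v}^2$, which is at most $3$ on average over $v$. Put
\[
\Theta_{S,u}=\frac1L\sum_{v\in V}c_{S,u,v}\,\phi_{X'}(Z,S,u,v)\in[-1,1].
\]
Using $|\sin y-y|\le y^2$ once more, we get
\[
\E\,\Theta_{S,u}\ge\frac{\beta_0}6\cdot\beta_0-3\Big(\frac{\beta_0}6\Big)^2=2\beta.
\]

The variable $\Theta_{S,u}$ depends only on $c_u$ and on randomness used for $u$ alone. So for fixed $S$ these variables are pairwise independent. The segment $\cI$ contains all slots of $\Omega(n^{k-1})$ sets $u$, and fewer than $L=o(|\cI|)$ other slots. By Chebyshev's inequality, the claimed bound fails for a given $S$ with probability $O(n^{1-k})$. There are at most $n/L=o(n)$ rows, so a union bound finishes the proof.
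\end{proof}

\section{Low-Degree Conjecture vs Algebraic Geometry Codes}

We now prove Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C}. In the first two, $\cP_n$ is obtained by sampling the $D$-wise uniform distribution of Theorem~\ref{thm:embed} and relabeling the vertices uniformly at random. So $\cP_n$ is $S_n$-invariant and $D$-wise uniform.

Our algorithms treat all vertices alike. When analyzing them, we may therefore ignore the relabeling. We may also work with $X$ from Definition~\ref{def:embed} itself, at a cost of $e^{-K}$ in the success probability.

\subsection{From Lists to Tests}

To \emph{split} an input with weights $\kappa_i$ that sum to $1$, assign each entry independently to copy $i$ with probability $\kappa_i$. Then fill the missing entries of each copy with fresh uniform signs. If the input is uniform, the copies $X^{(i)}$ are independent and uniform. If the input is $X$ after $\Tn_\eps$, then $X^{(i)}$ is distributed as $X$ after noise of correlation $\kappa_i(1-\eps)$.

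Let $\Omega$ be a randomized procedure that maps each input to a subset of $\Xi^\ell$ of size at most $|\Xi|^{\ell/4}$. The algorithm $\Test(\Omega)$ runs $\Omega$ on $X^{(1)}$, on $X^{(2)}$, and on $J=\lceil|\Xi|^{\ell/2}\rceil$ fresh uniform inputs, using fresh coins each time. We call the last $J$ outputs the \emph{reference lists}. The test accepts if some string lies in both $\Omega(X^{(1)})$ and $\Omega(X^{(2)})$ but in no reference list.

\begin{lemma}\label{lem:test}
\begin{enumerate}
\item If $X^{(1)}$ and $X^{(2)}$ are independent and uniform, then $\Test(\Omega)$ accepts with probability at most $|\Xi|^{-\ell/4}\le16^{-\ell}$.
\item A uniform string in $\Xi^\ell$ that is independent of the reference lists lies in one of them with probability at most $2\cdot16^{-\ell}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p_\omega$ be the probability that $\omega$ is listed on a uniform input. Then $\sum_\omega p_\omega\le|\Xi|^{\ell/4}$. The probability in (1) is at most $\sum_\omega p_\omega^2(1-p_\omega)^J\le\sum_\omega p_\omega/J$. The probability in (2) is at most $J|\Xi|^{-3\ell/4}$.
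\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

Let $j=\lceil1/\eta\rceil+1$ and $\rho=(1-\eps)/2$. Take $\beta$ from Section~\ref{sec:embed}, and then take $r,c_0,\Xi$ from Theorem~\ref{thm:codes}. Let $t$ be the least positive integer with
\[
\ell:=\binom tj\ge2\big(t+(r+1)k\big)\log_2n.
\]
Then $t=\Theta(\log^{1/(j-1)}n)$ and $\ell=\Theta(t\log n)$. Put $L=\lfloor n/\ell\rfloor$. Fix $t$ ordered anchors in $A$, and let $\cF=\{S_1,\dots,S_\ell\}$ be their $j$-subsets in lexicographic order.

Take the codes $C_\zeta$ for $M_0=\lfloor L|\cU|/r\rfloor$, so that $M=\Theta(n^k/\ell)$. Let $\cI$ be the first $rM$ slots, and divide them into $M$ \emph{positions} of $r$ slots each. Each row of the payload then has one symbol of $\Sigma$ at each position.

\paragraph{The payload}
Independent codewords in the rows would give only $\Theta(M)$-wise uniformity. We gain the remaining factor of $\ell$ by masking the columns, as in the dual of a tensor code.

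By the Gilbert--Varshamov bound, there is a binary linear code of length $r\ell$, redundancy at most $\ell/2$ and distance greater than $c_1\ell$, where $c_1=c_1(r)>0$. The greedy construction finds it in time $2^{O(\ell)}$. Let $\cM\subseteq\Sigma^\ell$ be its dual, written in signs. Then $|\cM|\le2^{\ell/2}$, and a uniform element of $\cM$ is $c_1\ell$-wise uniform.

Sample $\omega\in\Xi^\ell$ uniformly. Then sample codewords $\gamma_i\in C_{\omega_i}$ and masks $\xi(1),\dots,\xi(M)\in\cM$, uniformly and independently. The payload in row $S_i$ at position $p$ is the coordinatewise product of $\gamma_i(p)$ and $\xi_i(p)$. The slots outside $\cI$ get independent uniform signs. All of this is independent of the background.

\begin{lemma}\label{lem:mask}
The payload is $c_0c_1M\ell$-wise uniform.
\end{lemma}

\begin{proof}
Condition on $\omega$, and take a nonempty set of payload signs whose product has nonzero mean. The set uses only slots in $\cI$. Its mean factors into one term for each codeword and one for each mask, and all these terms must be nonzero. So a row that the set meets is met in more than $c_0M$ positions. Each of those positions contains more than $c_1\ell$ signs of the set.
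\end{proof}

Theorem~\ref{thm:embed} therefore applies with $K=\Theta(n^k)$, and it gives $D=\Omega(n^k)$.

\paragraph{The algorithm}
On a hypergraph $X'$, the procedure $\Omega$ does the following.
\begin{enumerate}
\item Sample the readout $\phi_{X'}$.
\item Enumerate all $(k-2)$-sets $Z'$, all ordered $t$-tuples of distinct vertices with $j$-subsets $S'_1,\dots,S'_\ell$, and all sequences $(u_1,v_1),\dots,(u_r,v_r)$. Whenever the quadruples are admissible, form the vector
\[
\big(\phi_{X'}(Z',S'_i,u_b,v_b)\big)_{i\in[\ell],\,b\in[r]}\in\Sigma^\ell.
\]
\item Let $\cY$ be the set of coordinatewise products of these vectors with elements of $\cM$. Output $\List(\cY)$.
\end{enumerate}
We have $|\cY|\le n^{t+(r+1)k}2^{\ell/2}\le2^\ell$, as Theorem~\ref{thm:codes} requires. The distinguisher splits its input with weights $(\frac12,\frac12)$ and runs $\Test(\Omega)$. It takes time $2^{O(\ell)}=n^{O(t)}\le n^{O(\log^\eta n)}$.

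\paragraph{Null case}
By Lemma~\ref{lem:test}(1), the distinguisher accepts with probability at most $16^{-\ell}$.

\paragraph{Planted case}
With probability $1-o(1)$, the readability bound of Theorem~\ref{thm:embed} holds for both copies. Consider either copy. Let $y(p)\in\cY$ be the vector that comes from the true set $Z$, the true anchors, the slots of position $p$ and the mask $\xi(p)$. For each $i$,
\[
\sum_p\langle\gamma_i(p),y_i(p)\rangle=\sum_{(u,v)\in\cI}c_{S_i,u,v}\,\phi(Z,S_i,u,v)\ge\beta rM.
\]
By Theorem~\ref{thm:codes}, both lists contain $\omega$. By Lemma~\ref{lem:test}(2), with probability $1-o(1)$ no reference list contains it, and the distinguisher accepts. \qed

\subsection{Proof of Theorem~\ref{thm:B}}

Choose rational constants $\kappa\in(0,\frac12)$ and $\alpha_1,\alpha_2\in(0,1)$ such that, with $\rho_0=(1-2\kappa)(1-\eps)$,
\[
\alpha<\alpha_2<\rho_0^2\,\alpha_1.
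\]
Use Section~\ref{sec:embed} with $j=1$, $\rho=\kappa(1-\eps)$ and $L=\lfloor n^{\alpha_2}/\ln n\rfloor$. Define $\beta,r,c_0,\Xi$, the codes and the positions as in the previous proof. Now $M=\Theta(Ln^{k-1})$. Put $\ell=\lceil(r+1)k\log_2n\rceil$.

\paragraph{The payload}
Define the normalized degree of a vertex $a$ by
\[
\deg_X(a)=\binom{n-1}{k-1}^{-1/2}\sum_{e\ni a}X_e,
\]
and let
\[
\cA=\big\{a\in A:\ \deg_X(a)\ge\sqrt{2\alpha_2\ln n}\big\}.
\]
No carrier entry meets $A$, so $\cA$ is a function of the background. If $|\cA|\le n/L$, let $\cF$ consist of the singletons $\{a\}$ with $a\in\cA$. Otherwise let $\cF=\emptyset$. Hoeffding's inequality gives $\E|\cA|\le n^{1-\alpha_2}$, so the first case has probability $1-o(1)$.

Give every $a\in A$ an independent uniform tag $\omega_a\in\Xi$. Fill each row $\{a\}\in\cF$ with an independent uniform codeword of $C_{\omega_a}$, followed by uniform signs. The payload is $c_0M$-wise uniform given the background. So Theorem~\ref{thm:embed} applies with $K=\Theta(Ln^{k-1})$, and for large $n$ it gives
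\[
D=\Omega\big(n^{k-1+\alpha_2}/\log^2n\big)\ge n^{k-1+\alpha}.
\]

\paragraph{The algorithm}
For a tuple $\mathbf a=(a_1,\dots,a_\ell)$ of distinct vertices, let $\Omega_{\mathbf a}$ be the procedure of the previous proof, with $S'_i=\{a_i\}$ fixed and without masks. It has $|\cY|\le n^{(r+1)k}\le2^\ell$. The distinguisher does the following.
\begin{enumerate}
\item Split the input into $X^{(0)},X^{(1)},X^{(2)}$ with weights $(1-2\kappa,\kappa,\kappa)$.
\item Let $\cB=\{a\in[n]:\deg_{X^{(0)}}(a)\ge\sqrt{2\alpha_1\ln n}\}$. Reject if $|\cB|<\ell$.
\item Sample $4^\ell$ independent uniform $\ell$-tuples $\mathbf a$ of distinct vertices of $\cB$. Accept if $\Test(\Omega_{\mathbf a})$ accepts for one of them.
\end{enumerate}
The running time is $2^{O(\ell)}=\mathrm{poly}(n)$.

\begin{lemma}\label{lem:deg}
In the planted case, with probability $1-o(1)$, we have $|\cB|\ge n^{\Omega(1)}$ and the set $\cG=\cB\cap\cA$ has size $(\frac12-o(1))|\cB|$.
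\end{lemma}

\begin{proof}
Fewer than $D$ entries meet any two given vertices. So up to an additive error $e^{-K}$, we may compute probabilities that involve two vertices as if $X$ were uniform.

We use the following classical estimate \cite[Section VII.6]{Fel68}. The upper tail of a normalized sum of $N'$ uniform signs is asymptotic to the Gaussian tail at thresholds $o(N'^{1/6})$. It gives $p:=\Pr[a\in\cB]=n^{-\alpha_1+o(1)}$.

Two vertices share an $O(1/n)$ fraction of their entries. Except with probability $e^{-\Omega(\sqrt n)}$, the shared entries contribute at most $n^{-1/4}$ to each normalized degree. The other contributions to the two degrees are independent. Lowering the threshold by $n^{-1/4}$ changes the Gaussian tail by a factor $1+o(1)$. Hence two given vertices both lie in $\cB$ with probability at most $(1+o(1))p^2$. By Chebyshev's inequality, with probability $1-o(1)$,
\[
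|\cB|=(1+o(1))np,\qquad|\cB\cap A|=(\tfrac12+o(1))np.
\]

Finally, fix $a\in A$. Given the entries of $X^{(0)}$ that meet $a$, the corresponding entries of $X$ are independent, with means $\rho_0X^{(0)}_e$. Hoeffding's inequality gives
\[
\Pr[a\notin\cA\mid a\in\cB]\le n^{-(\rho_0\sqrt{\alpha_1}-\sqrt{\alpha_2})^2}=o(1).
\]
By Markov's inequality, $|(\cB\cap A)\setminus\cA|=o(np)$ with probability $1-o(1)$.
\end{proof}

\paragraph{Null case}
The sampled tuples are independent of $X^{(1)}$ and $X^{(2)}$. By Lemma~\ref{lem:test}(1), the acceptance probability is at most $4^\ell\cdot16^{-\ell}=o(1)$.

\paragraph{Planted case}
Assume $|\cG|\ge\ell$. Extend the sampled tuples to an infinite sequence, and let $\mathbf a$ be the first one that lies inside $\cG$. On the event of Lemma~\ref{lem:deg}, each tuple lies inside $\cG$ with probability at least $3^{-\ell}$. So $\mathbf a$ is among the first $4^\ell$ tuples with probability $1-o(1)$.

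Given the tags and all the hypergraphs, $\mathbf a$ is a uniform tuple of distinct elements of $\cG$. The set $\cG$ depends only on the backgrounds of $X$ and $X^{(0)}$, which are independent of the tags. Therefore, given $\mathbf a$, the string $(\omega_{a_1},\dots,\omega_{a_\ell})$ is uniform and independent of the reference lists for $\Omega_{\mathbf a}$. By Lemma~\ref{lem:test}(2), it avoids those lists with probability $1-o(1)$.

With probability $1-o(1)$, the readability bound of Theorem~\ref{thm:embed} holds for all $a\in\cA$ at once, in both $X^{(1)}$ and $X^{(2)}$. Theorem~\ref{thm:codes} then places the string in both $\Omega_{\mathbf a}(X^{(1)})$ and $\Omega_{\mathbf a}(X^{(2)})$. So the distinguisher accepts with probability $1-o(1)$. \qed

\subsection{Proof of Theorem~\ref{thm:C}}

Apply Theorem~\ref{thm:codes} with $\beta=(1-\eps)/4$ and $M_0=\lfloor n/r\rfloor$. Choose $a=\Theta(\sqrt{\log n})$ so that $\ell=a^2$ satisfies $(a!)^2n^r\le2^{\ell/2}$. Use the masked payload of Lemma~\ref{lem:mask} as the tensor itself, with rows indexed by $[a]\times[a]$ and slots indexed by $[n]$. Then permute the three modes at random. The result is invariant, and it is $\Omega(\ell n)$-wise uniform by Lemma~\ref{lem:mask}.

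The procedure $\Omega$ forms $\cY$ from the raw entries. It enumerates the orderings of the first two modes, the $r$-tuples of slots and the masks, so $|\cY|\le2^\ell$. It outputs $\List(\cY)$. The distinguisher splits its input with weights $(\frac12,\frac12)$ and runs $\Test(\Omega)$, in time $2^{O(\ell)}=\mathrm{poly}(n)$.

In the planted case, each entry of each copy has correlation $2\beta$ with the payload. By Hoeffding's inequality, \eqref{eq:corr} holds for both copies with probability $1-e^{-\Omega(n)}$. Theorem~\ref{thm:codes} and Lemma~\ref{lem:test} now bound both error probabilities by $o(1)$. \qed

\begin{thebibliography}{BCPZZ26}

\bibitem[AGM03]{AGM03} N. Alon, O. Goldreich and Y. Mansour. Almost $k$-wise independence versus $k$-wise independence. \emph{Inform. Process. Lett.} 88, 2003.

\bibitem[BCPZZ26]{BCPZZ26} J. Brakensiek, Y. Chen, A. Putterman, Z. Zhang and K. Z. Zheng. Algorithmic list decoding of Reed--Solomon codes up to capacity. arXiv:2609.08005, 2026.

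\bibitem[BES80]{BES80} L. Babai, P. Erd\H{o}s and S. M. Selkow. Random graph isomorphism. \emph{SIAM J. Comput.} 9, 1980.

\bibitem[BHJK25]{BHJK25} R.-D. Buhai, J.-T. Hsieh, A. Jain and P. K. Kothari. The quasi-polynomial low-degree conjecture is false. arXiv:2505.17360, 2025.

\bibitem[CS03]{CS03} D. Coppersmith and M. Sudan. Reconstructing curves in three (and higher) dimensional space from noisy data. \emph{STOC}, 2003.

\bibitem[Fel68]{Fel68} W. Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol.~I, 3rd ed. Wiley, 1968.

\bibitem[GH00]{GH00} O. Geil and T. H{\o}holdt. Footprints or generalized Bezout's theorem. \emph{IEEE Trans. Inform. Theory} 46, 2000.

\bibitem[GP08]{GP08} V. Guruswami and A. Patthak. Correlated algebraic-geometric codes: improved list decoding over bounded alphabets. \emph{Math. Comp.} 77, 2008.

\bibitem[GS96]{GS96} A. Garcia and H. Stichtenoth. On the asymptotic behaviour of some towers of function fields over finite fields. \emph{J. Number Theory} 61, 1996.

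\bibitem[HKK+26]{HKK26} J.-T. Hsieh, D. M. Kane, P. K. Kothari, J. Li, S. Mohanty and S. Tiegel. Rigorous implications of the low-degree heuristic. arXiv:2601.05850, 2026.

\bibitem[HKS26]{HKS26} P. Harsha, M. Kumar and R. Saptharishi. Reed--Solomon codes at capacity: algorithmic list-decoding and proximity gaps. arXiv:2610.08610, 2026.

\bibitem[Hop18]{Hop18} S. B. Hopkins. \emph{Statistical Inference and the Sum of Squares Method}. PhD thesis, Cornell University, 2018.

\bibitem[HW21]{HW21} J. Holmgren and A. S. Wein. Counterexamples to the low-degree conjecture. \emph{ITCS}, 2021. arXiv:2004.08454.

\bibitem[Jer26]{Jer26} F. G. Jeronimo. Algorithmic list decoding at capacity and optimal proximity gaps for Reed--Solomon codes. arXiv:2609.05870, 2026.

\bibitem[KWB19]{KWB19} D. Kunisky, A. S. Wein and A. S. Bandeira. Notes on computational hardness of hypothesis testing: predictions using the low-degree likelihood ratio. arXiv:1907.11636, 2019.

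\bibitem[Mao26]{Mao26} S. Mao. The polynomial-time low-degree conjecture is false. arXiv:2607.20318, 2026.

\bibitem[O'D14]{OD14} R. O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem[PV05]{PV05} F. Parvaresh and A. Vardy. Correcting errors beyond the Guruswami--Sudan radius in polynomial time. \emph{FOCS}, 2005.

\bibitem[Sti09]{Sti09} H. Stichtenoth. \emph{Algebraic Function Fields and Codes}, 2nd ed. Springer, 2009.

\end{thebibliography}

\end{document}
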